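# Forcing V = HOD while preserving all local large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooke-Taylor forced V = HOD + GCH while preserving those large cardinals of a given kind that are not limits of cardinals of that kind. We remove this restriction. One class forcing preserves every cardinal of every kind on his list, every I3, I2, I1 and I0 cardinal, and in general every Σ₂ large cardinal property that survives small forcing. Here Σ₂ cannot be replaced by Π₂. A second forcing for V = HOD + GCH preserves all strong, supercompact and C⁽ⁿ⁾-extendible cardinals, together with all n-superstrong, n-huge and rank-into-rank cardinals outside an explicit nonstationary class.

## 1. Introduction

Throughout, the ground model V satisfies ZFC + GCH.

### Previous results

McAloon [Mc] showed how to force V = HOD. Friedman [F2] obtained V = HOD + GCH while preserving a given hyperstrong or n-superstrong cardinal. Brooke-Taylor [B1] considered the following properties φ:

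> measurable, η-strong, Woodin, n-superstrong (n ≤ ω), hyperstrong, g(κ)-supercompact, η-extendible, n-huge.

Here η is a fixed ordinal and g is a definable function. His main theorem forces V = HOD + GCH and preserves every φ-cardinal *that is not a limit of φ-cardinals*. He can shrink the exceptional class to the limits of another proper class of large cardinals. He raises the question of lifting the restriction, and notes that by Fodor's theorem his technique cannot do so when the φ-cardinals are stationary in Ord.

Asperó and Friedman [AF] force a locally defined well-order and GCH while preserving all instances of λ-supercompactness for regular λ. Variants of their forcing preserve many n-huge cardinals. Friedman, Holy and Lücke [FHL] preserve all supercompact cardinals, or a given ω-superstrong cardinal, without GCH. Vopěnka's principle is treated in [B2], and C⁽ⁿ⁾-extendible cardinals by Bagaria and Poveda [BP]. A given huge or rank-into-rank embedding can be lifted using a master condition; see [DF, Po]. For local notions such as rank-into-rank cardinals, Hamkins and Yao [HY] record that a proper class can be preserved.

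To my knowledge, no previous result preserves all n-superstrong or all n-huge cardinals for n ≥ 2, or all rank-into-rank cardinals.

### New results

A cardinal θ is *worldly* if $V_\theta\models$ ZFC. It is *$\Sigma_k$-correct*, written $\theta\in C^{(k)}$, if $V_\theta\prec_{\Sigma_k}V$.

**Theorem A.** *Fix k ≥ 2 and an ordinal ρ. Let $\theta^*$ denote the least $\Sigma_k$-correct cardinal above θ and ρ. There is a definable class forcing all of whose generic extensions V[G] have the following properties.*

1. *V[G] satisfies ZFC + GCH + V = HOD and has the same cofinalities as V.*
2. *For every worldly θ of V there is a V-generic filter $h\in V[G]$ on a poset in $V_\theta$ such that $V[G]_{\theta^*}=V[h]_{\theta^*}$.*
3. *If θ is worldly, φ is Σ₂, $a\in V_{\theta^*}$, and every poset in $V_\theta$ forces φ(θ,a), then $V[G]\models\varphi(\theta,a)$.*

**Corollary A.** *Given ρ and a definable function g of V, one can force V = HOD + GCH while simultaneously preserving, without exception:*

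- *every measurable, Woodin, hyperstrong, n-superstrong (n ≤ ω) and n-huge (n < ω) cardinal;*
- *every η-strong and η-extendible cardinal for η < ρ, and every g(κ)-supercompact κ;*
- *every critical point of an I3, I2, I1 or I0 embedding, and every λ at which one of these axioms holds.*

The complexity bound in Theorem A(3) is optimal, provided exacting cardinals are consistent. Being exacting is Π₂, implies worldliness, and is preserved by small forcing [LP], but it contradicts V = HOD [ABL].

Theorem A first destroys the stationarity of the worldly cardinals, so that the coding is bounded below each of them. It makes no claim about strong or supercompact cardinals. Those are Σ₂-correct, and V = HOD reflects to $V_\kappa$ for every Σ₂-correct κ, so in general the coding must be unbounded below them. Our second theorem handles this case.

For an embedding j with critical point κ, put $\kappa_i=j^i(\kappa)$ and $\kappa_\omega=\sup_i\kappa_i$. Recall that $j:V\to M$ is *n-superstrong* if $V_{\kappa_n}\subseteq M$, and *n-huge* if M is closed under $\kappa_n$-sequences. In both cases we call $\kappa_n$ its *height*. I2 means ω-superstrong. An I3, I1 or I0 embedding of height $\lambda=\kappa_\omega$ is a self-embedding of $V_\lambda$, $V_{\lambda+1}$ or $L(V_{\lambda+1})$, respectively; for these we put n = ω.

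The *types* are n-superstrong and n-huge for 2 ≤ n < ω, and I3, I2, I1, I0. A cardinal κ *has type t* if it is the critical point of an embedding of type t. Then $h_t(\kappa)$ is the least height of such an embedding. Call κ *t-tied* if $h_t(\kappa)=h_s(\bar\kappa)$ for some $\bar\kappa<\kappa$ and some type s.

**Theorem B.** *There is a parameter-free definable class forcing all of whose generic extensions satisfy ZFC + GCH + V = HOD, preserve cofinalities, and have the following properties.*

1. *Every measurable, Woodin, strong, superstrong, hyperstrong, supercompact, huge, extendible or C⁽ⁿ⁾-extendible cardinal retains that property.*
2. *Every inaccessible $\Sigma_n$-correct cardinal remains $\Sigma_n$-correct.*
3. *For every type t, every cardinal of type t that is not t-tied retains type t. In particular, every Σ₂-correct cardinal, and hence every strong or supercompact cardinal, retains all its types.*
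4. *If the cardinals of type t meet every definable club class in V, then they do so in the extension.*

I do not know whether the exception for tied cardinals can be removed from Theorem B.

The coding is Brooke-Taylor's, and uses lottery sums as in [Ha]. The club forcing in §3 is a variant of the standard forcing that makes Ord non-Mahlo; see [GH]. We use Silver's master conditions, and §8 uses the density argument of [B2, BP]. The main new construction is the finite injury iteration of §§4–5. Standard facts about iterations and embeddings are in [Cu, Ka]. Class forcing is understood as in [F1], and statements about $\Sigma_n$ formulas are schemes.

## 2. Coding

A *fixed point* is a cardinal $\delta=\beth_\delta$. It is *isolated* if it is not a limit of fixed points. A Σ₂ statement is true iff it holds in some $V_\delta$ containing its parameters, with δ a fixed point. In that case it holds in all larger such $V_\delta$.

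"θ-closed" and "θ-directed closed" refer to families of size less than θ. A *cone* is the part of a poset below a condition. All iterations have Easton support: direct limits are taken at inaccessibles and inverse limits elsewhere, including at the final stage. Conditions are partial functions with values in the usual canonical full sets of names, so global choice is not needed. A condition belongs to a generic filter G iff each of its coordinates evaluates into the corresponding coordinate filter G(β).

For a successor cardinal γ, let $K_\gamma$ consist of the pairs (X,α) with $\emptyset\ne X\subseteq{}^\gamma2$, |X| < γ and α < γ. Put (Y,β) ≤ (X,α) if Y ⊇ X, β ≥ α, and every member of Y agrees below α with a member of X.

**Fact 1** ([B1, §2]). *Under GCH, $K_\gamma$ and $\mathrm{Add}(\gamma,\gamma^+)$ have size $\gamma^+$ and are $\gamma^+$-cc. The first forces $\diamondsuit^*_\gamma$ and the second forces $\neg\diamondsuit^*_\gamma$.*

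Both posets are γ-directed closed; in $K_\gamma$, take unions and suprema. So is their lottery sum $R_\gamma$, the disjoint union with a new top element.

The *coding cardinals* are
$$\gamma(\delta,\xi)=\aleph_{\delta+\xi+2}\qquad(\delta\text{ a fixed point},\ \xi<\delta).$$
A *choice poset* is a nonempty set of atoms with a top element added. An iteration is *admissible* if each iterand is forced to be trivial, or a cone of $R_\gamma$ at a coding cardinal γ, or a choice poset at an inaccessible stage.

**Lemma 2.** *Let ℚ be an admissible iteration of length Ord, possibly defined from a predicate relative to which ZFC holds. Suppose that for every regular θ, densely many cones of ℚ↾θ have a dense subset of size at most θ. Then:*

(a) *ℚ preserves ZFC, cofinalities and GCH.*

(b) *For every fixed point δ, the tail of ℚ over V[G↾δ] is $\delta^{++}$-directed closed.*

(c) *If, for unboundedly many fixed points δ, the iterand at every γ(δ,ξ) is all of $R_{\gamma(\delta,\xi)}$, then ℚ forces V = HOD.*

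*Proof.* The argument also applies to initial segments, so inductively GCH holds wherever Fact 1 is used. ZFC is preserved because the iterands are increasingly closed [F1, Lemmas 2.22 and 2.31].

Let θ be regular. Below some condition in G, the poset ℚ↾(θ+1) is $\theta^+$-cc and has a dense subset of size at most $\theta^+$. (If there is a choice poset at θ, pass below an atom.) By the factor lemma the remaining tail is $\theta^+$-directed closed. Hence no regular cardinal above θ acquires cofinality θ, and counting nice names gives $2^\theta=\theta^+$.

If ν is singular of cofinality θ, it follows that ν remains a strong limit. So in the extension $2^\nu=\nu^\theta\le(\nu^{\theta^+})^V=\nu^+$. This proves (a). For (b), take $\theta=\delta^+$ and note that $[\delta,\delta^+]$ contains no coding cardinal.

For (c), take a condition p and a name ẋ for a set of ordinals. Choose δ as in the hypothesis, so large that p ∈ ℚ↾δ and ẋ is a ℚ↾δ-name for a subset of δ. Extend p so that at γ(δ,ξ) it enters the summand K if ξ ∈ ẋ, and the other summand otherwise. The support is allowed because $(\delta,\aleph_{\delta+\delta}]$ contains no inaccessible. Forcing after stage γ adds no subsets of γ, so this condition forces
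$$\dot x=\{\xi<\delta:\diamondsuit^*_{\gamma(\delta,\xi)}\}.$$
By density every set of ordinals is ordinal definable. ∎

## 3. Proof of Theorem A

Let 𝔻 be the class of closed sets of non-worldly $\Sigma_k$-correct cardinals above ρ, ordered by end-extension. In particular, every nonempty condition has a maximum.

**Lemma 3.** *The intersection of any definable sequence $\langle E_i:i<\chi\rangle$ of dense open subclasses of 𝔻, of set length, is dense. Every condition has extensions with arbitrarily large maximum.*

*Proof.* Fix d ∈ 𝔻, and take β such that $V_\beta$ contains d, ρ, χ and the parameters of the sequence. Choose m ≥ k so large that for every $\delta\in C^{(m)}$ above β and every i < χ, each condition in $V_\delta$ has an extension in $E_i\cap V_\delta$. Let $\langle\delta_i:i\le\chi\rangle$ enumerate the first χ+1 members of $C^{(m)}$ above β. This sequence is continuous.

No $\delta_i$ is worldly. Indeed, $V_{\delta_i}$ computes $C^{(m)}\cap\delta_i$ correctly. It therefore believes that the $\Sigma_m$-correct ordinals above β have order type $i<\delta_i$. This contradicts reflection and replacement.

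Put $d_0=d\cup\{\delta_0\}$. Obtain $d_{i+1}$ by extending $d_i$ into $E_i\cap V_{\delta_{i+1}}$ and then adding $\delta_{i+1}$. At a limit i, take the union and add $\delta_i$. The choices can be made using a well-order of $V_{\delta_\chi}$. Then $d_\chi$ lies in every $E_i$ and has maximum above β. ∎

Thus 𝔻 is pretame and adds no sets. Its generic is a club class D with no worldly members, and (V,∈,D) ⊨ ZFC.

Over this structure, force with the iteration ℚ that uses $R_{\gamma(\delta,\xi)}$ for δ ∈ D and ξ < δ, and is trivial elsewhere. The two steps together form a class forcing definable in V. By the usual count, ℚ↾θ has a dense subset of size at most θ for every regular θ. Lemma 2 gives clause (1).

Let θ be worldly. Since D is closed and θ ∉ D, the set D ∩ θ is bounded in θ. As $V_\theta\models$ ZFC, the part of ℚ associated with D ∩ θ belongs to $V_\theta$. Let h be its generic. The next member of D is at least $\theta^*$, so ℚ↾θ\* has no other nontrivial stages. Lemma 2(b) gives clause (2).

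For clause (3), we have $V[h]\models\varphi(\theta,a)$. So there are p ∈ h and a fixed point α > θ such that $a\in V_\alpha$ and p forces $V[\dot h]_\alpha\models\varphi(\theta,a)$. The existence of such an α is a Σ₂ statement with parameters in $V_{\theta^*}$, so we may take α < θ\*. Then $V[G]_\alpha=V[h]_\alpha$, and α is a fixed point in V[G]. Hence $V[G]\models\varphi(\theta,a)$. ∎

*Proof of Corollary A.* Increase k and ρ so that g is $\Sigma_k$-definable from parameters in $V_\rho$. Then g(κ) < κ\* for every κ.

Each listed property of κ implies that κ is worldly, and is Σ₂ in κ and its ordinal parameter. (For I0 see §4.) Each is preserved by posets in $V_\kappa$, by the Levy–Solovay lifting $j(\tau^h)=j(\tau)^h$. Apply clause (3).

If one of I3–I0 holds at λ, then λ is worldly. The finite iterates of a witnessing embedding witness the same axiom and have critical points cofinal in λ [La, Di]. So every poset in $V_\lambda$ preserves the axiom at λ, and clause (3) applies again. ∎

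## 4. Blocks

We now prove Theorem B. Let j be an embedding of one of our types, or a 1-superstrong or 1-huge embedding, with height $\lambda=\kappa_n$. For i < n, the cardinal $\kappa_i$ is Mahlo and $V_{\kappa_i}\prec V_\lambda$. The *trace* of j is
$$e=j{\restriction}\bigcup_{i<n}V_{\kappa_i}.$$

The statement "e is the trace of an embedding of type t and height λ" is uniformly expressible in $V_{\lambda+\omega}$. This is immediate for I3 and I1. For the superstrong and huge types it follows from their characterizations by extenders and normal measures.

For I0, it is equivalent to say that e extends to an elementary
$$k:L_{\lambda^{+3}}(V_{\lambda+1})\to L_\beta(V_{\lambda+1})\qquad\text{for some }\beta<\lambda^{+4}.$$
In one direction, restrict the I0 embedding and collapse a hull of the target. In the other, take the ultrapower of $L(V_{\lambda+1})$ by the extender of k with seeds in $V_{\lambda+1}$. Łoś's theorem holds because $L(V_{\lambda+1})$ is a definable image of $\mathrm{Ord}\times V_{\lambda+1}$. A counterexample to well-foundedness would condense into the domain of k. The ultrapower has the same $V_{\lambda+1}$, so it is $L(V_{\lambda+1})$.

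**Lemma 4.** *Fix κ and λ. If there are types t with $h_t(\kappa)=\lambda$, then one of them implies all the others.*

*Proof.* A rank-into-rank embedding yields embeddings of every finite type with the same critical point and smaller height. So if one of the types in question is rank-into-rank, they all are, and I0 ⇒ I1 ⇒ I2 ⇒ I3.

Otherwise at most one superstrong type and at most one huge type occur, since lowering n lowers the height. Suppose that m-huge and n-superstrong both occur. Then λ is inaccessible. If n > m, an n-superstrong $j:V\to M$ of height λ has $j[\kappa_m]\in V_\lambda\subseteq M$. The derived measure makes κ m-huge with height $\kappa_m<\lambda$, a contradiction. So n ≤ m, and m-huge implies n-superstrong. ∎

Call λ a *top* if $\lambda=h_t(\kappa)$ for some t and κ. For a top λ define:

- κ(λ), the least such κ;
- t(λ), the strongest type t with $h_t(\kappa(\lambda))=\lambda$;
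- μ(λ), the least value of j(κ(λ)) among embeddings j of type t(λ), critical point κ(λ) and height λ.

The *block* of λ is the interval [μ(λ),λ]. Since all types have n ≥ 2, we have κ(λ) < μ(λ) < λ. Also μ(λ) is inaccessible and $V_{\mu(\lambda)}\prec V_\lambda$. These notions are determined by $V_{\lambda+\omega}$.

A *cut* is a fixed point that lies in no block.

**Lemma 5.**

(a) *If θ < ν are fixed points and $V_\theta\prec V_\nu$, then θ lies in no block with top below ν. Every Σ₂-correct cardinal is a cut and is not t-tied for any t.*

(b) *If the blocks of λ < λ′ meet, then μ(λ′) < μ(λ). Hence every ordinal lies in only finitely many blocks.*

(c) *Isolated cuts are unbounded in Ord and in every inaccessible cut.*

(d) *Let β be a cut. Let S(ζ) be a property with parameters in $V_{\beta+1}$ that is absolute to $V_\nu$ for all fixed points ν > ζ. If ζ is the least isolated fixed point above β satisfying S, then ζ is a cut.*

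*Proof.* (a) Suppose θ lies in the block of λ < ν. Then κ(λ) < θ ≤ λ. By elementarity κ(λ) has an embedding of type t(λ) and height below θ, contradicting the minimality of λ. Similarly, a Σ₂-correct cardinal is closed under all the functions $h_t$. This gives the second assertion.

(b) We have μ(λ′) ≤ λ, and μ(λ′) is not in the block of λ by (a). So μ(λ′) < μ(λ). Infinitely many blocks through one ordinal would now give a descending sequence of left endpoints.

(c) Given β, let β′ be the largest top of a block containing β, or β itself if there is none. Let δ be the least fixed point above β′. A block containing δ has an inaccessible left endpoint, so it contains β′. By (b) it contains β, contrary to the choice of β′. So δ is an isolated cut. If β lies below an inaccessible cut, so do β′ and δ.

(d) Both endpoints of a block are limits of fixed points. So a block [μ,λ] containing ζ satisfies β < μ < ζ < λ. Then $V_\mu\prec V_\lambda$ yields an isolated fixed point in (β,μ) satisfying S, a contradiction. ∎

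## 5. The iteration

The following is Silver's construction, in the form we need.

**Lemma 6.** *Let ℚ be admissible of length ν, and let ρ < ν be a fixed point. Let X ⊆ ℚ have size at most ρ, and let Ẏ be a ℚ↾ρ-name for a subset of X. There is a condition m supported in [ρ,ν) with this property: if H ∋ m is generic, $Y=\dot Y^H$ is directed, and q↾ρ ∈ H for all q ∈ Y, then Y ⊆ H.*

*Proof.* Let dom m be the part in [ρ,ν) of the union of the supports of members of X. It is bounded in every inaccessible above ρ, so it is an allowed support. Let m(β) name a lower bound of the set of values q(β), q ∈ Y, if that set is directed, and the top element otherwise. This is possible because the iterand is $\rho^+$-directed closed.

Given H, we show by induction on β ≥ ρ that q↾β ∈ H for all q ∈ Y. If this holds at β, then the values q(β) form a directed set. They are therefore above the value of m(β), and so lie in H(β). Limit stages are immediate. ∎

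The master conditions we need cannot in general be combined into one condition. We instead build them into the iterands.

### Twisting

Let ℚ be admissible of length λ, with trivial iterand at an inaccessible μ < λ. Let W be a nonempty set of conditions supported in (μ,λ). The *twist of ℚ at μ by W* is the admissible iteration of length λ which

- agrees with ℚ below μ;
- at μ uses the choice poset with atoms W, thereby selecting some m ∈ W;
- at each β ∈ (μ,λ) uses the cone below m(β) of the iterand of ℚ.

By induction on β ∈ (μ,λ], the first β stages of the twist, below the choice m, are canonically forcing equivalent to the cone of ℚ↾β below m↾β. This equivalence is used to interpret the names at stage β. It persists at limits because adjoining the support of m to an Easton support gives an Easton support.

Thus a generic for the twist *induces* a generic for ℚ that meets W: forget the choice at μ and close the later coordinate filters upwards. The two generics give the same extension at every stage.

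### The recursion

We define admissible iterations $\mathbb P^\nu$ of length ν, for ν ≤ Ord.

- **If ν is not a top,** $\mathbb P^{\nu+1}$ is $\mathbb P^\nu$ followed by $R_\nu$ when ν is a coding cardinal, and by the trivial poset otherwise.

- **If λ is a top,** let $W_\lambda$ be the set of $m\in\mathbb P^\lambda$ supported in (μ(λ),λ) with the following property. For some trace e of an embedding of type t(λ), critical point κ(λ) and height λ,
$$m\Vdash e[\dot H\cap\operatorname{dom}e]\subseteq\dot H,\tag{$*$}$$
where Ḣ names the generic. Then $\mathbb P^{\lambda+1}$ is the twist of $\mathbb P^\lambda$ at μ(λ) by $W_\lambda$, followed by the trivial poset. If $W_\lambda=\emptyset$ we omit the twist; Lemma 7 shows that this never happens.

- **If ν is a limit or Ord,** then for each β < ν let $\mathbb P^\nu{\restriction}\beta$ be the eventual value of $\mathbb P^\xi{\restriction}\beta$ as ξ → ν, and take the Easton limit.

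The twist is legitimate: by Lemma 5(a), μ(λ) lies in no earlier block, so its iterand is still trivial. Once defined, the first β iterands change only at tops λ with μ(λ) < β ≤ λ. There are finitely many of these by Lemma 5(b), so the eventual values exist.

Put $\mathbb P=\mathbb P^{\mathrm{Ord}}$. We record three properties.

**(P1)** If ν is a fixed point, then $\mathbb P^\xi\in V_\nu$ for ξ < ν, and $\langle\mathbb P^\nu{\restriction}\beta:\beta<\nu\rangle$ is definable over $V_\nu$, uniformly in ν. This follows from the local definition of the blocks and of the sets $W_\lambda$. Hence $\mathbb P^\nu\subseteq V_{\nu+1}$. If ν is inaccessible then $\mathbb P^\nu\subseteq V_\nu$, and if ν is Mahlo then $\mathbb P^\nu$ is ν-cc.

**(P2)** For an infinite cardinal ν, both $\mathbb P^\nu$ and $\mathbb P^{\nu+1}$ have dense subsets of size at most $\nu^+$. If ν is regular, $\mathbb P^\nu$ has one of size at most ν. This is the usual induction under GCH. The only new step is at a top λ, where we form a lottery sum of at most $\lambda^+$ cones of $\mathbb P^\lambda$.

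**(P3)** For ν ≤ ν′ ≤ Ord, the iteration $\mathbb P^{\nu'}{\restriction}\nu$ results from $\mathbb P^\nu$ by the finitely many twists, restricted to ν, at the tops λ with μ(λ) < ν ≤ λ < ν′. If there are none, then $\mathbb P^{\nu'}{\restriction}\nu=\mathbb P^\nu$. This applies when ν is a cut. By Lemma 5(a), it also applies when ν, ν′ are fixed points with $V_\nu\prec V_{\nu'}$.

By (P2) and (P3), Lemma 2 applies to ℙ. If δ is a cut, no block contains any γ(δ,ξ), so the iterands there are never restricted. Therefore **ℙ preserves ZFC, cofinalities and GCH, and forces V = HOD.**

Fix any ℙ-generic G. By (P3), G↾ν induces a $\mathbb P^\nu$-generic $G^\nu$ with $V[G^\nu]=V[G{\restriction}\nu]$. Whenever (P3) involves no twists, $G^{\nu'}{\restriction}\nu=G^\nu$. Lemma 2(b) and (P1) give the following.

**(P4)** For a fixed point ν, every $\nu^+$-sequence in V[G] of elements of $V[G^\nu]$ belongs to $V[G^\nu]$. Moreover $V[G]_\nu$ is the set of values of the $\mathbb P^\nu$-names in $V_\nu$.

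**Lemma 7.** *For every top λ, $W_\lambda\ne\emptyset$. Consequently $G^\lambda$ meets $W_\lambda$.*

*Proof.* Take a trace e of the required kind with $\kappa_1=\mu(\lambda)$. By (P3), $\mathbb P^\lambda{\restriction}\kappa_i=\mathbb P^{\kappa_i}$ for i < n. By (P1), e maps $\mathbb P^{\kappa_i}$ into $\mathbb P^{\kappa_{i+1}}$ and preserves order.

For 1 ≤ i < n, apply Lemma 6 to $\mathbb P^{\kappa_{i+1}}$ with
$$\rho=\kappa_i,\qquad X=e[\mathbb P^{\kappa_i}],\qquad \dot Y=e[\dot H{\restriction}\kappa_i].$$
This gives $m_i$ supported in $[\kappa_i,\kappa_{i+1})$. The union m of the $m_i$ belongs to $\mathbb P^\lambda$; when n = ω, this uses the inverse limit at λ. The coordinate at $\kappa_1$ is trivial and may be dropped.

Let H ∋ m be generic. We show $e[H{\restriction}\kappa_i]\subseteq H$ by induction on i < n. For i = 0, e is the identity on $V_{\kappa_0}$. For i > 0, the set $e[H{\restriction}\kappa_i]$ is directed, and each $p\in H{\restriction}\kappa_i$ satisfies
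$$e(p){\restriction}\kappa_i=e(p{\restriction}\kappa_{i-1})\in H.$$
The choice of $m_i$ completes the induction. So m satisfies (∗). ∎

## 6. Superstrong, huge and rank-into-rank cardinals

**Lemma 8.** *Let $j_i:N_i\to M_i$, for i < n ≤ ω, be uniformly definable elementary embeddings between inner models of V[G], each extending the previous ones. Let $A_i\in N_i$ be increasing infinite rank initial segments of V[G]. Suppose every function $A_i\to N_i$ in V[G] belongs to $N_i$. Then V[G] has an elementary embedding $j^*$ into an inner model that agrees with each $j_i$ on subsets of $A_i$.*

*Proof.* Form the extender ultrapower of V[G] from pairs (F,a), where $F:A_i\to V[G]$ and $a\in j_i(A_i)$, using the measures $\{X\subseteq A_i:a\in j_i(X)\}$. On $N_i$-valued functions, the map $[F,a]\mapsto j_i(F)(a)$ is well defined and preserves membership and non-membership.

This map embeds the ordinals of the ultrapower into Ord, so the ultrapower is well founded. It also maps the members of $j^*(A_i)$ isomorphically onto the transitive set $j_i(A_i)$. Hence $j^*(X)=j_i(X)$ for $X\subseteq A_i$. ∎

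**Lemma 9.** *Let j be of one of our types, or 1-superstrong, or 1-huge, with critical point κ, height λ and trace e. If $e[G^\lambda\cap\operatorname{dom}e]\subseteq G^\lambda$, then κ is the critical point of an embedding of the same kind in V[G].*

*Proof.* Put $H=G^\lambda$ and $H_i=H\cap V_{\kappa_i}$. Thus $H_i=G^{\kappa_i}$ for i < n.

*The n-superstrong case, 1 ≤ n ≤ ω.* Let $j:V\to M$ and i < n. By (P1) and (P3),
$$j(\mathbb P^{\kappa_i})=\mathbb P^\lambda\cap V_{\kappa_{i+1}}.$$
In M this is a direct limit with the $\kappa_{i+1}$-cc. So each of its maximal antichains in M lies in a proper initial segment, and $H_{i+1}$ is M-generic. By hypothesis j lifts to
$$j_i:V[H_i]\to M[H_{i+1}].$$
These lifts extend one another. By (P4), $j_i$ sends $A_i=V[G]_{\kappa_i}$ to $V[G]_{\kappa_{i+1}}$, and Lemma 8 applies. The resulting embedding is n-superstrong.

*The n-huge case.* We may assume that $j:V\to M$ is the ultrapower by a normal fine measure on the subsets of λ of order type $\kappa_{n-1}$, since passing to this ultrapower does not change the trace. As above, $j(\mathbb P^\lambda){\restriction}\lambda=\mathbb P^\lambda$. For p ∈ H we have
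$$j(p){\restriction}\lambda=e(p{\restriction}\kappa_{n-1})\in H.$$
Since $j{\restriction}\mathbb P^\lambda\in M$, Lemma 6 applied in M with ρ = λ gives a master condition m for j[H] in the tail of $j(\mathbb P^\lambda)$.

The model M[H] is closed under λ-sequences in V[H], so this tail is $\lambda^+$-closed in V[H]. By the chain condition it has at most j(λ) maximal antichains in M[H], and $|j(\lambda)|\le\lambda^\lambda=\lambda^+$. Thus V[H] contains an M[H]-generic K ∋ m, and j lifts to V[H] → M[H∗K].

The measure derived from j[λ] witnesses that κ is n-huge in V[H]. By (P4) it still does so in V[G].

*The I3 case.* The class $\mathbb P^\lambda\cap V_\lambda$ is ℙ as defined in $V_\lambda$. Each dense subclass definable over $V_\lambda$ is dense in $\mathbb P^{\kappa_i}$ for large i, because $V_{\kappa_i}\prec V_\lambda$. So $H\cap V_\lambda$ is generic over $V_\lambda$. By the forcing theorem and (P4), the map $\tau^H\mapsto e(\tau)^H$ is an elementary self-embedding of $V[G]_\lambda$.

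*The I1 and I0 cases.* If p ∈ H, then every proper initial segment of j(p) lies in H. So j[H] ⊆ H.

Let $\mathcal N$ be the set of $\mathbb P^\lambda$-names that are subsets of $V_\lambda$. Each $A\in V[H]_{\lambda+1}$ is the union of the sets $A\cap V[H]_{\kappa_i}$, which have names in $V_\lambda$. Since $\mathbb P^\lambda$ is countably closed, a sequence of such names belongs to V, and its union names A. Hence
$$V[G]_{\lambda+1}=V[H]_{\lambda+1}=\{\tau^H:\tau\in\mathcal N\}.$$

For each formula, the forcing relation for this structure is definable over $V_{\lambda+1}$. Indeed, atomic formulas reduce by extensionality to the forcing relations of proper initial segments. The inductive clauses quantify only over $\mathbb P^\lambda$ and $\mathcal N$, which are definable subsets of $V_{\lambda+1}$. So in the I1 case, $\tau^H\mapsto j(\tau)^H$ is well defined and elementary.

In the I0 case, j fixes the poset $\mathbb P^\lambda\in L(V_{\lambda+1})$, and so lifts to $L(V_{\lambda+1})[H]$. This model contains $V[G]_{\lambda+1}$. Restrict the lift to $L(V[G]_{\lambda+1})$. ∎

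*Proof of Theorem B(3).* Suppose κ has type t and is not t-tied. Put $\lambda=h_t(\kappa)$. Then κ = κ(λ), and t(λ) implies t by Lemma 4. Lemmas 7 and 9 show that κ has type t(λ) in V[G]. The assertion about Σ₂-correct cardinals follows from Lemma 5(a). ∎

When n = 1 the trace is the identity. So Lemma 9 also preserves every superstrong and every huge cardinal.

If j is hyperstrong, then $V_{\lambda+1}\subseteq M$ for λ = j(κ), and λ is inaccessible. Every subset of $V[G]_\lambda$ then has a $\mathbb P^\lambda$-name in M. Thus the lift $j_0$ sends $V[G]_{\kappa+1}$ to $V[G]_{\lambda+1}$. By (P4), Lemma 8 applies with $A_0=V[G]_{\kappa+1}$, and κ remains hyperstrong.

## 7. Measurable, Woodin, strong and supercompact cardinals

Let δ ≥ κ be a fixed point. We consider two kinds of embeddings $j:V\to M$ with critical point κ and j(κ) > δ.

- **(S)** $V_{\delta+1}\subseteq M$, and M consists of the sets j(f)(a) with $\operatorname{dom}f=V_\kappa$ and $a\in V_{\delta+1}$. Such an M is closed under κ-sequences.
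- **(C)** j is the ultrapower by a normal fine measure on $P_\kappa(\delta^+)$.

**Lemma 10.** *Suppose δ is a cut in the sense of $M_{j(\kappa)}$. In case (S), V[G] has an elementary embedding that agrees with j on $V_{\kappa+1}$ and whose target contains $V[G]_\delta$. In case (C), κ is $\delta^+$-supercompact in V[G].*

*Proof.* By (P1), (P3) and the hypothesis, $j(\mathbb P^\kappa){\restriction}\delta=\mathbb P^\delta$. Since $V_\kappa\prec M_{j(\kappa)}$, Lemma 5(a) shows that κ is also a cut of $M_{j(\kappa)}$. The models V and M have the same blocks with top below δ. Hence $\mathbb P^\delta{\restriction}\kappa=\mathbb P^\kappa$ and $G^\delta{\restriction}\kappa=G^\kappa$.

*Case (S).* The model $M[G^\delta]$ is closed under κ-sequences in $V[G^\delta]$, because $\mathbb P^\kappa$ is κ-cc and the rest of $\mathbb P^\delta$ adds no κ-sequences. Let T be the tail of $j(\mathbb P^\kappa)$ from δ on. It is $\delta^{++}$-closed in $M[G^\delta]$.

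Every dense open subset of $j(\mathbb P^\kappa)$ in M has the form j(f)(a), where $f:V_\kappa\to\mathcal P(\mathbb P^\kappa)$ and $a\in V_{\delta+1}$. For fixed f, the induced dense open subsets of T form a family of size at most $\delta^+$ in $M[G^\delta]$, so their intersection is dense. There are only $\kappa^+$ functions f. Hence $V[G^\delta]$ contains an $M[G^\delta]$-generic K ⊆ T.

Lift j to $V[G^\kappa]\to M[G^\delta*K]$, and apply Lemma 8 with $A_0=V[G]_\kappa$.

*Case (C).* Put $\gamma=\delta^+$. Since $|\mathbb P^\delta|\le\gamma$, we have $j{\restriction}\mathbb P^\delta\in M$, and $M[G^\delta]$ is closed under γ-sequences in $V[G^\delta]$. For $p\in\mathbb P^\delta$ we have j(p)↾j(κ) = p↾κ. So Lemma 6, applied in M with ρ = j(κ), gives a master condition m for $j[G^\delta]$.

The tail of $j(\mathbb P^\delta)$ from δ on is $\gamma^+$-closed in $V[G^\delta]$. It has at most $|j(\gamma^+)|=\gamma^+$ dense subsets in $M[G^\delta]$. Build a generic containing m and lift j to $V[G^\delta]$. The derived normal fine measure on $P_\kappa(\gamma)$ remains one in V[G], by (P4). ∎

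**Measurable cardinals.** Apply case (S) with δ = κ. As just noted, κ is always a cut of $M_{j(\kappa)}$.

**Strong and supercompact cardinals.** Let κ be strong (respectively, supercompact), and let δ > κ be an isolated fixed point. Choose j as in (S) (respectively, (C)) with j(κ) least. It suffices to show that δ is a cut of $M_{j(\kappa)}$.

Otherwise M has a block [μ,λ] with μ < δ < λ < j(κ). This block does not contain κ, so κ < μ. As μ is inaccessible, κ is strong (supercompact) in $V_\mu=M_\mu$, and hence in $M_\lambda$. So $M_\lambda$ contains an extender (measure) of the same kind for δ, whose embedding sends κ below λ.

By the closure of M, this is such an extender (measure) in V, with the same image of κ. This contradicts the minimality of j(κ).

**Woodin cardinals.** Let θ be Woodin, and let f : θ → θ belong to V[G]. By (P4) and the θ-cc, f is bounded by some g : θ → θ in V. Let S be the set of cuts of $V_\theta$. It is unbounded in θ, by Lemma 5(c) applied in $V_\theta$.

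Take κ < θ that is <θ-strong for the predicates g and S [Ka, Theorem 26.14]. Then κ is closed under g, and hence under f. Choose δ ∈ S above κ and g(κ), and choose j as in (S) such that j(g)(κ) = g(κ) and δ ∈ j(S).

Lemma 10 applies. It gives an embedding $j^*$ with critical point κ, whose target contains $V[G]_\delta$, and with $j^*(f)(\kappa)\le g(\kappa)<\delta$. So θ remains Woodin.

## 8. Correct and extendible cardinals

*Proof of Theorem B(2).* Let $\nu\in C^{(n)}$ be inaccessible. We may assume n ≥ 2, so ν is a cut.

A *datum* is a triple (β,p,τ), where β is a cut, $p\in\mathbb P^\beta\cap V_\beta$, and $\tau\in V_\beta$ is a finite tuple of $\mathbb P^\beta$-names. Being a datum is Π₂. By Lemma 5(c), any condition and tuple of names for ℙ belong to some datum. If they lie in $V_\nu$, the datum can be taken in $V_\nu$.

We prove two assertions by induction on k ≥ 2, for each $\Sigma_k$ formula φ(x) = ∃y π(y,x).

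(i) On data, the relation "some q ≤ p in ℙ forces φ(τ)" is expressed by a $\Sigma_k$ formula.

(ii) If k ≤ n and this relation holds of a datum in $V_\nu$, then some q ≤ p in ℙ↾ν forces that there is a witness $y\in V[G]_\nu$.

For k = 2, let S(ζ) say that some q ≤ p in $\mathbb P^\zeta$ forces, over $\mathbb P^\zeta$, that $V[\dot H]_\zeta\models\varphi(\tau)$. If some extension of p in ℙ forces φ(τ), then S holds at all sufficiently large isolated cuts.

Conversely, suppose S holds at some isolated fixed point above β. The least such ζ is a cut, by Lemma 5(d). So $\mathbb P^\zeta=\mathbb P{\restriction}\zeta$, and by (P4) the corresponding q forces φ(τ) in ℙ, with a witness of rank below ζ. The existence of such a ζ is Σ₂, which proves (i). If the datum is in $V_\nu$ then ζ < ν, which proves (ii).

For the inductive step write φ = ∃y ¬χ(y,x), with χ a $\Sigma_k$ formula. Some extension of p forces φ(τ) iff there is a datum (β′,q,(σ,τ)) with β′ ≥ β and q ≤ p such that no extension of q forces χ(σ,τ). By induction this is $\Sigma_{k+1}$. If k+1 ≤ n and the original datum is in $V_\nu$, then correctness gives such a datum in $V_\nu$. This proves (i) and (ii).

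By (ii), for $\tau\in V_\nu$, densely many conditions in ℙ↾ν either force ¬φ(τ) or force a witness into $V[G]_\nu$. Now (P4) and the Tarski–Vaught test give $V[G]_\nu\prec_{\Sigma_n}V[G]$. ∎

**C⁽ⁿ⁾-extendible cardinals.** Recall that κ is C⁽ⁿ⁾-extendible if for every α > κ there is an elementary $j:V_\alpha\to V_{\alpha'}$ with critical point κ and $\alpha<j(\kappa)\in C^{(n)}$. For n = 1 this is extendibility. Such a κ is Σ₂-correct, and hence a cut.

Fix an isolated cut δ > κ and a condition p ∈ ℙ. Consider elementary embeddings
$$j:H(\delta^{++})\to H(\zeta^{++}),\qquad \operatorname{crit}(j)=\kappa,\quad j(\delta)=\zeta.$$

- If n = 1, choose a cut β > δ with $p\in V_\beta$, and require j(κ) ≥ β.
- If n ≥ 2, choose $\beta\in C^{(n)}$ above δ, with $p\in V_\beta$, that occurs as j(κ) for some such j, and require j(κ) = β. This β is also a cut.

In either case embeddings meeting the requirement exist, and ζ is always an isolated fixed point above β. Take one with ζ least. By Lemma 5(d), ζ is a cut. Therefore
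$$j(\mathbb P{\restriction}\delta)=j(\mathbb P^\delta)=\mathbb P^\zeta=\mathbb P{\restriction}\zeta.$$

For r ∈ ℙ↾δ we have j(r)↾j(κ) = r↾κ. So Lemma 6 with ρ = j(κ) gives a condition m, supported in [j(κ),ζ), that forces j[G↾δ] ⊆ G.

Then p ∪ m extends p and forces that j lifts. By (P4), the lift restricts to an elementary embedding $V[G]_\delta\to V[G]_\zeta$. The inaccessible cardinal j(κ) > δ remains $\Sigma_n$-correct, by B(2). Since p was arbitrary, such an embedding exists in V[G] for every isolated cut δ > κ. So κ remains C⁽ⁿ⁾-extendible. This completes the proof of B(1).

*Proof of Theorem B(4).* Let E be a club class that is $\Sigma_n$-definable in V[G] from a parameter a, with n ≥ 2. In V choose $\kappa\in C^{(n)}$ of type t above the rank of a. By B(3), κ retains type t. By B(2), κ remains $\Sigma_n$-correct, so E is unbounded in κ. Hence κ ∈ E. ∎

## References

[ABL] J. P. Aguilera, J. Bagaria, P. Lücke, *Large cardinals, structural reflection, and the HOD Conjecture*, preprint, 2024.

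[AF] D. Asperó, S.-D. Friedman, *Large cardinals and locally defined well-orders of the universe*, Ann. Pure Appl. Logic 157 (2009).

[BP] J. Bagaria, A. Poveda, *More on the preservation of large cardinals under class forcing*, J. Symb. Logic 88 (2023); arXiv:1810.09195.

[B1] A. D. Brooke-Taylor, *Large cardinals and definable well-orders on the universe*, J. Symb. Logic 74 (2009), 641–654; arXiv:0711.2591.

[B2] A. D. Brooke-Taylor, *Indestructibility of Vopěnka's Principle*, Arch. Math. Logic 50 (2011).

[Cu] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[Di] V. Dimonte, *I0 and rank-into-rank axioms*, Boll. Unione Mat. Ital. 11 (2018).

[DF] V. Dimonte, S.-D. Friedman, *Rank-into-rank hypotheses and the failure of GCH*, Arch. Math. Logic 53 (2014).

[F1] S.-D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.

[F2] S.-D. Friedman, *Large cardinals and L-like universes*, in Set Theory: Recent Trends and Applications, Quaderni di Matematica 17.

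[FHL] S.-D. Friedman, P. Holy, P. Lücke, *Large cardinals and lightface definable well-orders, without the GCH*, J. Symb. Logic 80 (2015).

[GH] V. Gitman, J. D. Hamkins, *A model of the generic Vopěnka principle in which the ordinals are not Mahlo*, arXiv:1706.00843.

[Ha] J. D. Hamkins, *The lottery preparation*, Ann. Pure Appl. Logic 101 (2000).

[HY] J. D. Hamkins, B. Yao, *The contingent HOD dichotomy*, arXiv:2611.19573.

[Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[La] R. Laver, *Implications between strong large cardinal axioms*, Ann. Pure Appl. Logic 90 (1997).

[LP] P. Lücke, A. Poveda, *The effects of forcing on exacting and ultraexacting cardinals*, arXiv:2609.32338.

[Mc] K. McAloon, *Consistency results about ordinal definability*, Ann. Math. Logic 2 (1971).

[Po] A. Poveda, *Axiom 𝒜 and supercompactness*, arXiv:2406.12776.
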